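\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{A short derivation of the $q$-matrix sixth Painlev\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawakami's theorem that the compatibility condition of a certain
$2m \times 2m$ Lax pair is equivalent to the $q$-matrix sixth Painlev\'e system.
One step of the deformation exchanges the two linear factors of a quadratic matrix polynomial.
The new polynomial is determined by three $m \times m$ matrices contained in its first block row,
and these give the three equations of the theorem.
Necessity and sufficiency are obtained together,
without substituting the equations into the Lax pair.
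\end{abstract}

\paragraph{Mathematics Subject Classifications (2020).}39A13, 34M55, 34M56, 15A23
\paragraph{Key words.}$q$-Painlev\'e equation, matrix Painlev\'e system, Lax pair,
factorization of matrix polynomials.


\section{Introduction}\label{sec:intro}

Discrete Painlev\'e equations describe deformations of linear difference systems.
The basic multiplicative example is the equation $q$-$P_{\mathrm{VI}}$ of Jimbo and Sakai~\cite{JS},
whose linear system has a $2 \times 2$ coefficient matrix of degree two.

Several non-commutative versions of $q$-$P_{\mathrm{VI}}$ are now available.
Hasegawa~\cite{Ha} treated a quantized equation,
Doliwa~\cite{Do} used a reduction of a non-commutative lattice equation,
and Bobrova~\cite{Bo1, Bo2} used birational representations of affine Weyl groups.
We are concerned with the version due to Kawakami~\cite{K1}, the $q$-matrix $P_{\mathrm{VI}}$,
in which the entries of the Jimbo-Sakai matrix become $m \times m$ blocks.
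It has the matrix sixth Painlev\'e system as a continuous limit,
and it degenerates to a $q$-analogue of the matrix fifth Painlev\'e system~\cite{K2}.

The main theorem of \cite{K1} (Theorem~4.3 of the January 2020 preprint) states that
this system, with an equation for a gauge variable, is equivalent to
the compatibility condition of a Lax pair with coefficients $A(x,t)$ and $B(x,t)$.
There, necessity is proved by computing the blocks of $B(x,t)$ in several ways and
eliminating auxiliary matrices.
Sufficiency is referred to a direct calculation, which is not displayed.
We are not aware of another proof.

The purpose of this note is to prove the theorem without the elimination and without that calculation.
We use the following three observations.
\begin{itemize}
\item A matrix $A(x)$ of the prescribed spectral type is determined by its $(1,2)$-block
and by the remainder of its $(1,1)$-block on division by that block.

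\item The compatibility condition means that $A(x,t)=(x-S)N(x)$ and $A(x,qt)=N(x)(x-qS)$.
The second product automatically has the prescribed spectral type.

\item The $(1,2)$-block and the remainder for $N(x)(x-qS)$ can be read off in a few lines.
\end{itemize}
Thus the second block row of the compatibility condition never has to be checked.

The exchange of linear factors is a well-known mechanism.
It was used by Moser and Veselov~\cite{MV} for isospectral maps,
and by Borodin~\cite{Bor}, Dzhamay~\cite{Dz}, and Ormerod and Rains~\cite{OR}
for discrete isomonodromic deformations.
The coordinates are those of \cite{JS, K1}.
Proposition~\ref{thm:param} below is Kawakami's parametrization, which we prove again,
and the linear factor $N(x)$ and the kernel conditions \eqref{eq:kernel} also occur in \cite{K1}.
What we add is the computation in Proposition~\ref{thm:firstrow} and the use of uniqueness to
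obtain both implications from it.
No result of the papers cited is assumed.

The plan is as follows.
Section~\ref{sec:system} recalls the Lax pair and the $q$-matrix $P_{\mathrm{VI}}$.
Section~\ref{sec:linear} characterizes the matrix $A(x,t)$.
Section~\ref{sec:derivation} carries out the exchange of factors and proves the theorem.


\section{The $q$-matrix sixth Painlev\'e system}\label{sec:system}

In this section we fix the setting of \cite{K1}.
Scalars are identified with scalar matrices, $M_{ij}$ denotes an $m \times m$ block of a
$2m \times 2m$ matrix $M$, and a bar denotes the shift $t \mapsto qt$.

Let $0<|q|<1$, and let $t$, $a_1, \ldots, a_4$, $\theta_1, \theta_2$, $\kappa_1, \kappa_2, \kappa_3$
be non-zero complex numbers with $\theta_1 \ne \theta_2$ and $\kappa_1 \ne \kappa_2, \kappa_3$.
We put
\begin{gather*}
(\alpha_1, \alpha_2, \alpha_3, \alpha_4)=(a_1t, a_2t, a_3, a_4), \qquad
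\rho=\frac{a_1a_2a_3a_4\kappa_1}{\theta_1\theta_2}, \\
K=\kappa_2 I_{m-1} \oplus \kappa_3, \qquad A_2=\kappa_1 I_m \oplus K.
\end{gather*}
As in \cite{K1}, the $\alpha_i$ are distinct and $q\alpha_i \ne \alpha_j$.
In particular the $\overline{\alpha}_i$ are distinct too.
We use the polynomials
\begin{gather*}
p_1(x)=(x-\alpha_1)(x-\alpha_2), \qquad p_2(x)=(x-\alpha_3)(x-\alpha_4), \\
p(x)=p_1(x)p_2(x)=x^4+\beta_1x^3+\beta_2x^2+\cdots, \qquad
r(y)=(y-\theta_1t)(y-\theta_2t).
\end{gather*}

The unknowns are $m \times m$ matrices $F$, $G$, $W$ depending on $t$.
For the Lax pair to be defined, $F$, $G$, $W$, and $p_1(F)$ must be invertible.
We assume this, and the commutation relation
\begin{equation}\label{eq:comm}
GFG^{-1}=\rho FK,
\end{equation}
at $t$ and at $qt$.
We write
\begin{equation}\label{eq:abbrev}
V=WK, \qquad G_1=(q\kappa_1)^{-1}p_1(F)G^{-1}, \qquad \hat{F}=G_1^{-1}FG_1=GFG^{-1}.
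\end{equation}
The first matrix of the Lax pair is
\begin{equation}\label{eq:A}
A(x,t)=
\begin{pmatrix}
\kappa_1V\{ (x-F)(x-\bm{\alpha})+G_1 \}V^{-1} & V(x-F) \\
\kappa_1(\bm{\gamma}x+\bm{\delta})W^{-1} & K\{ (x-\bm{\beta})(x-F)+G_2 \}
\end{pmatrix},
\end{equation}
where $G_2$, $\bm{\alpha}$, $\bm{\beta}$, $\bm{\gamma}$, $\bm{\delta}$ are defined by
\begin{align}
G_2&=q\kappa_1G\,p_2(F), \label{eq:G2}\\
\bm{\alpha}+\bm{\beta}&=-F-\hat{F}-\beta_1, \label{eq:ab1}\\
\kappa_1\bm{\alpha}+K\bm{\beta}&=(\theta_1+\theta_2)tF^{-1}-\kappa_1F^{-1}G_1-KG_2F^{-1}, \label{eq:ab2}\\
K^{-1}\bm{\gamma}K&=G_1+G_2+F\bm{\alpha}+\bm{\beta}F+\bm{\beta}\bm{\alpha}
-(\hat{F}^2+\beta_1\hat{F}+\beta_2), \label{eq:gamma}\\
\bm{\delta}K&=\kappa_1^{-1}\theta_1\theta_2t^2F^{-1}-K(G_2+\bm{\beta}F)F^{-1}(G_1+F\bm{\alpha}). \label{eq:delta}
\end{align}
Since $\kappa_1-K$ is invertible, \eqref{eq:ab1} and \eqref{eq:ab2} have a unique solution
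$(\bm{\alpha}, \bm{\beta})$, which is the one written out in \cite{K1}.
The second matrix is
\begin{equation}\label{eq:B}
B(x,t)=\frac{x(x+B_0)}{(x-qa_1t)(x-qa_2t)},
\end{equation}
where the $2m \times 2m$ matrix $B_0$ is independent of $x$ and is to be determined.
The equations $Y(qx,t)=A(x,t)Y(x,t)$ and $Y(x,qt)=B(x,t)Y(x,t)$ have the compatibility condition
\begin{equation}\label{eq:CC}
A(x,qt)B(x,t)=B(qx,t)A(x,t).
\end{equation}

The $q$-matrix $P_{\mathrm{VI}}$ consists of the first two of the following equations,
and the third governs the gauge variable:
\begin{align}
\overline{F}KF&=\frac{\theta_1\theta_2}{\kappa_1a_1a_2}
\Bigl( \overline{G}-\frac{a_1a_2t}{\theta_1} \Bigr)
\Bigl( \overline{G}-\frac{a_1a_2t}{\theta_2} \Bigr)
\Bigl( \overline{G}-\frac{1}{q\kappa_1} \Bigr)^{-1}
( \overline{G}-\rho )^{-1}, \label{eq:F}\\
\overline{G}KG&=\frac{1}{q\kappa_1}(F-a_1t)(F-a_2t)(F-a_3)^{-1}(F-a_4)^{-1}, \label{eq:G}\\
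W^{-1}\overline{W}&=q\kappa_1(\overline{G}-K^{-1})^{-1}
\Bigl( \overline{G}-\frac{1}{q\kappa_1} \Bigr)K^{-1}. \label{eq:W}
\end{align}
When we say that these equations hold, we include the existence of the inverses in them.


\section{Linear $q$-difference systems and their parametrization}\label{sec:linear}

We call a matrix polynomial $A(x)=A_2x^2+A_1x+A_0$, with $A_2$ as above,
\textit{admissible at $t$} if
\begin{equation}\label{eq:adm}
A_0 \sim \theta_1tI_m \oplus \theta_2tI_m, \qquad
\operatorname{rank}A(\alpha_i) \le m \quad (i=1, \ldots, 4).
\end{equation}
As $\det A(x)$ has degree $4m$, the rank conditions mean that the Smith normal form of $A(x)$ is
$I_m \oplus p(x)I_m$.
So \eqref{eq:adm} expresses the spectral type $(m,m;\, m,m-1,1;\, m,m,m,m)$ of \cite{K1}.

For matrix polynomials, a congruence modulo $x-F$ will mean that the difference is $x-F$
times a matrix polynomial, in this order.
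Every matrix polynomial is congruent to exactly one constant matrix.
If $f$ is a scalar polynomial and $M$ is constant, then $f(x)M \equiv f(F)M$.

\begin{prop}\label{thm:param}
Let $F$, $G$, $W$, and $p_1(F)$ be invertible, and use the notation \eqref{eq:abbrev}.
Let $A(x)$ be a quadratic polynomial with leading coefficient $A_2$ such that
\begin{equation}\label{eq:coord}
A_{12}(x)=V(x-F), \qquad V^{-1}A_{11}(x)V \equiv \kappa_1G_1 \pmod{x-F}.
\end{equation}
Then $A(x)$ is admissible at $t$ if and only if \eqref{eq:comm} holds and
$A(x)$ is the matrix $A(x,t)$ defined by \eqref{eq:A}--\eqref{eq:delta}.
\end{prop}

\begin{proof}
By division with remainder, \eqref{eq:coord} says that $A(x)$ has the shape \eqref{eq:A} with some
constant matrices $G_2, \bm{\alpha}, \bm{\beta}, \bm{\gamma}, \bm{\delta}$.
Gaussian elimination with the pivot $b=V(x-F)$ gives
\begin{equation}\label{eq:gauss}
A(x)=
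\begin{pmatrix} I & O \\ v & I \end{pmatrix}
\begin{pmatrix} O & b \\ -\kappa_1K\Sigma V^{-1} & O \end{pmatrix}
\begin{pmatrix} I & O \\ u & I \end{pmatrix},
\end{equation}
where, since $(x-F)^{-1}G_1=G_1(x-\hat{F})^{-1}$,
\begin{align*}
u(x)&=\kappa_1\{ x-\bm{\alpha}+(x-F)^{-1}G_1 \}V^{-1}, \\
v(x)&=K\{ x-\bm{\beta}+G_2(x-F)^{-1} \}V^{-1}, \\
\Sigma(x)&=(x-\bm{\beta})(x-F)(x-\bm{\alpha})+(x-\bm{\beta})G_1+G_2(x-\bm{\alpha}) \\
&\qquad -K^{-1}(\bm{\gamma}x+\bm{\delta})K+G_2G_1(x-\hat{F})^{-1}.
\end{align*}

\textit{The condition at $x=0$.}
By \eqref{eq:gauss}, $A_0$ is similar to the block companion matrix
\[
C=\begin{pmatrix} O & I \\ -P & Q \end{pmatrix}, \qquad
P=-\kappa_1K\Sigma(0)F, \quad Q=-\{ u(0)+v(0) \}VF.
\]
The first block row of $r(C)$ is $\bigl( \theta_1\theta_2t^2-P, \ Q-(\theta_1+\theta_2)t \bigr)$.
So the condition on $A_0$ forces
\begin{equation}\label{eq:PQ}
P=\theta_1\theta_2t^2, \qquad Q=(\theta_1+\theta_2)t.
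\end{equation}
Conversely, \eqref{eq:PQ} makes $C$ a direct sum of $m$ companion matrices of $r$,
which gives the condition on $A_0$.
The two equations \eqref{eq:PQ} are \eqref{eq:delta} and \eqref{eq:ab2}.

\textit{The rank conditions.}
Because $G_1$ is invertible, the first block row of $A(x)$ and the polynomial matrix
\[
\Phi(x)=\begin{pmatrix} I \\ -u(x) \end{pmatrix}V(x-\hat{F})
=\begin{pmatrix} V(x-\hat{F}) \\ -\kappa_1\{ (x-\bm{\alpha})(x-\hat{F})+G_1 \} \end{pmatrix}
\]
have rank $m$ at every $x$.
By \eqref{eq:gauss}, the two blocks of $A(x)\Phi(x)$ are $O$ and $-\kappa_1K\Sigma(x)(x-\hat{F})$.
Hence the columns of $\Phi(x)$ span the kernel of the first block row, and
$\operatorname{rank}A(\alpha_i) \le m$ exactly when the monic quartic $\Sigma(x)(x-\hat{F})$
vanishes at $\alpha_i$.
The four rank conditions therefore amount to $\Sigma(x)=p(x)(x-\hat{F})^{-1}$, that is,
\[
\Sigma(x)=x^3+(\hat{F}+\beta_1)x^2+(\hat{F}^2+\beta_1\hat{F}+\beta_2)x+\mathrm{const}
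+p(\hat{F})(x-\hat{F})^{-1}.
\]
Equality of the fractional parts, of the coefficients of $x^2$, and of the coefficients of $x$ is
\eqref{eq:G2}, \eqref{eq:ab1}, and \eqref{eq:gamma} respectively.
What remains is the equality at $x=0$, namely $\Sigma(0)=-p(0)\hat{F}^{-1}$.
Under \eqref{eq:PQ} this reads $\hat{F}=\rho FK$, which is \eqref{eq:comm}.
\end{proof}


\section{Derivation of the $q$-matrix $P_{\mathrm{VI}}$}\label{sec:derivation}

From now on $A(x)=A(x,t)$ and $\overline{A}(x)=A(x,qt)$.
By Proposition~\ref{thm:param}, $A(x)$ is admissible at $t$.
All formulas will be expressed through the matrix
\begin{equation}\label{eq:H}
H=KG_2\,p_1(F)^{-1}=q\kappa_1KG\,p_2(F)\,p_1(F)^{-1}.
\end{equation}
The relation $GF=\rho FKG$ gives $HF=\rho KFH$, or
\begin{equation}\label{eq:commH}
(H-K)F=KF(\rho H-1).
\end{equation}

\subsection{Determination of $B(x,t)$}

Put $\tau=\alpha_1+\alpha_2$ and write the unknown matrix as $B_0=q(S-\tau)$.
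Then \eqref{eq:CC} becomes
\begin{equation}\label{eq:CC2}
\overline{A}(x)\,\frac{x+q(S-\tau)}{\overline{p}_1(x)}=\frac{x+S-\tau}{p_1(x)}\,A(x).
\end{equation}
The left-hand side has no pole at $\alpha_1$ or $\alpha_2$, so \eqref{eq:CC2} requires
\begin{equation}\label{eq:kernel}
(S-\alpha_2)A(\alpha_1)=O, \qquad (S-\alpha_1)A(\alpha_2)=O.
\end{equation}

\begin{prop}\label{thm:S}
The equations \eqref{eq:kernel} have a solution if and only if $H-K$ is invertible.
The solution is then unique, it is similar to $\alpha_1I_m \oplus \alpha_2I_m$, and
its $(1,2)$-block is
\begin{equation}\label{eq:s}
s=V(H-K)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
For $i=1,2$, the matrix $A(\alpha_i)$ has rank at most $m$ and an invertible $(1,2)$-block.
Its image is therefore the column space $E_i$ of $\binom{I}{v(\alpha_i)}$.
The equations \eqref{eq:kernel} say that $S$ acts as $\alpha_2$ on $E_1$ and as $\alpha_1$ on $E_2$.
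Such an $S$ exists exactly when $E_1$ and $E_2$ are complementary, that is, when
\[
v(\alpha_1)-v(\alpha_2)=(\alpha_2-\alpha_1)(H-K)V^{-1}
\]
is invertible. In that case $S$ is unique and has the stated eigenvalues.
Subtracting $S_{11}+s\,v(\alpha_2)=\alpha_1$ from $S_{11}+s\,v(\alpha_1)=\alpha_2$ gives \eqref{eq:s}.
\end{proof}

\subsection{Exchange of the linear factors}

In this subsection $H-K$ is invertible and $S$ is the solution of \eqref{eq:kernel}.
Since $p_1(S)=O$, we have
\begin{equation}\label{eq:inverse}
\frac{x+S-\tau}{p_1(x)}=(x-S)^{-1}, \qquad
\frac{x+q(S-\tau)}{\overline{p}_1(x)}=(x-qS)^{-1}, \qquad
(S^{-1})_{12}=-\frac{s}{\alpha_1\alpha_2}.
\end{equation}
By \eqref{eq:kernel}, the right-hand side of \eqref{eq:CC2} is a polynomial $N(x)=A_2x+L$.
Thus
\begin{equation}\label{eq:factor}
A(x)=(x-S)N(x),
\end{equation}
and \eqref{eq:CC2} says that $\overline{A}(x)$ is equal to
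\begin{equation}\label{eq:Aprime}
A'(x):=N(x)(x-qS)=(x-S)^{-1}A(x)(x-qS).
\end{equation}

\begin{prop}\label{thm:adm}
The polynomial $A'(x)$ is admissible at $qt$.
\end{prop}

\begin{proof}
Its leading coefficient is $A_2$ and its constant term is $qS^{-1}A_0S$.
At $x=q\alpha_1, q\alpha_2$ the factor $x-qS$ has rank $m$.
At $x=\alpha_3, \alpha_4$ the matrix $x-S$ is invertible and $A(x)$ has rank at most $m$.
\end{proof}

By Proposition~\ref{thm:param}, it now suffices to look at the first block row of $A'(x)$.

\begin{prop}\label{thm:firstrow}
The polynomial $A'(x)$ satisfies the conditions \eqref{eq:coord} at $qt$, namely
\[
A'_{12}(x)=\overline{V}(x-\overline{F}), \qquad
\overline{V}^{-1}A'_{11}(x)\overline{V} \equiv \kappa_1\overline{G}_1 \pmod{x-\overline{F}},
\]
if and only if
\begin{align}
\overline{V}&=V(H-K)^{-1}(H-q\kappa_1), \label{eq:VH}\\
(H-q\kappa_1)\,\overline{F}KF\,(\rho H-1)&=\frac{q}{\alpha_1\alpha_2}\,r(\alpha_1\alpha_2H), \label{eq:FH}\\
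\overline{G}^{-1}&=H. \label{eq:GH}
\end{align}
\end{prop}

\begin{proof}
\textit{The leading term of $A'_{12}$.}
The coefficient of $x$ in the $(1,2)$-block of \eqref{eq:factor} gives $V=L_{12}-sK$.
Hence $L_{12}=sH$ by \eqref{eq:s}.
The coefficient of $x$ in $A'_{12}(x)$ is then $L_{12}-q\kappa_1s=s(H-q\kappa_1)$,
and it equals $\overline{V}$ exactly when \eqref{eq:VH} holds.
We assume \eqref{eq:VH} for the rest of the proof.

\textit{The constant term of $A'_{12}$.}
Let $e=\binom{O}{I}$, so that $M_{12}$ is the upper block of $Me$.
Since $s$ is invertible, the columns of $Se$ and $e$ form a basis, and we can write
\begin{equation}\label{eq:XZ}
A_0e=SeX+eZ
\end{equation}
with $m \times m$ matrices $X$ and $Z$.
The upper block of \eqref{eq:XZ} is $-VF=sX$.
If we first multiply \eqref{eq:XZ} by $S^{-1}$ and use $S^{-1}A_0=-L$,
the upper block is $-sH=-sZ/(\alpha_1\alpha_2)$.
Therefore, by \eqref{eq:s} and \eqref{eq:commH},
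\[
X=-(H-K)F=-KF(\rho H-1), \qquad Z=\alpha_1\alpha_2H.
\]
Since $r(A_0)=O$, applying \eqref{eq:XZ} twice gives
\[
O=r(A_0)e=A_0SeX+SeX\{ Z-(\theta_1+\theta_2)t \}+e\,r(Z).
\]
Multiply this by $qS^{-1}$ and take the upper block.
The middle term drops out, and we are left with
\[
A'_{12}(0)\,X=\frac{q}{\alpha_1\alpha_2}\,s\,r(Z).
\]
As $X$ and $s$ are invertible and $\overline{V}=s(H-q\kappa_1)$,
the equality $A'_{12}(0)=-\overline{V}\,\overline{F}$ is equivalent to \eqref{eq:FH}.
We now assume this as well.

\textit{The remainder of $A'_{11}$.}
By \eqref{eq:inverse} we have $A'(x)\{ x+q(S-\tau) \}=\overline{p}_1(x)N(x)$.
Its $(1,2)$-block is
\[
qA'_{11}(x)\,s+\overline{V}(x-\overline{F})\{ x+q(S_{22}-\tau) \}=\overline{p}_1(x)\,sH.
\]
Multiply on the left by $\overline{V}^{-1}$ and on the right by $s^{-1}\overline{V}=H-q\kappa_1$,
which commutes with $H$.
This gives
\[
\overline{V}^{-1}A'_{11}(x)\overline{V} \equiv q^{-1}\overline{p}_1(\overline{F})H
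\pmod{x-\overline{F}}.
\]
On the other hand $\kappa_1\overline{G}_1=q^{-1}\overline{p}_1(\overline{F})\overline{G}^{-1}$.
Since $\overline{p}_1(\overline{F})$ is invertible, the two agree exactly when \eqref{eq:GH} holds.
\end{proof}

\subsection{The compatibility condition}

We can now prove Kawakami's theorem.

\begin{thm}\label{thm:main}
In the setting of Section~\ref{sec:system}, the compatibility condition \eqref{eq:CC} holds for
some $B_0$ if and only if \eqref{eq:F}, \eqref{eq:G}, and \eqref{eq:W} hold.
The matrix $B_0$ is then unique.
\end{thm}

\begin{proof}
By Proposition~\ref{thm:S} and \eqref{eq:Aprime}, a suitable $B_0$ exists if and only if
$H-K$ is invertible and $A'(x)=\overline{A}(x)$, and there is at most one.
Since $A'(x)$ is admissible at $qt$, Proposition~\ref{thm:param} shows that
$A'(x)=\overline{A}(x)$ if and only if $A'(x)$ satisfies \eqref{eq:coord} at $qt$.
By Proposition~\ref{thm:firstrow}, this is equivalent to \eqref{eq:VH}--\eqref{eq:GH}.

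It remains to rewrite these conditions.
In view of \eqref{eq:H}, the equation \eqref{eq:GH} is \eqref{eq:G},
including the invertibility of $p_2(F)$.
With $H=\overline{G}^{-1}$ we have
\begin{gather*}
H-K=-H(\overline{G}-K^{-1})K, \qquad
H-q\kappa_1=-q\kappa_1H\Bigl( \overline{G}-\frac{1}{q\kappa_1} \Bigr), \qquad
\rho H-1=-H(\overline{G}-\rho), \\
r(\alpha_1\alpha_2H)=\theta_1\theta_2t^2H^2
\Bigl( \overline{G}-\frac{a_1a_2t}{\theta_1} \Bigr)
\Bigl( \overline{G}-\frac{a_1a_2t}{\theta_2} \Bigr).
\end{gather*}
So $H-K$ is invertible exactly when $\overline{G}-K^{-1}$ is, and then \eqref{eq:VH} is \eqref{eq:W}.
When these hold, $H-q\kappa_1$ and $\rho H-1$ are invertible by \eqref{eq:VH} and \eqref{eq:commH},
and \eqref{eq:FH} is \eqref{eq:F}.
\end{proof}

The explicit form of $B_0$ also follows.
The matrix $B_0+q\alpha_1=q(S-\alpha_2)$ annihilates $E_1$,
and by \eqref{eq:Aprime} its columns lie in the kernel of $\overline{A}(q\alpha_1)$.
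Its $(1,2)$-block is $qs$. Hence
\[
B_0=-q\alpha_1+
\begin{pmatrix} I \\ -\overline{u}(q\alpha_1) \end{pmatrix}
qs
\begin{pmatrix} -v(\alpha_1) & I \end{pmatrix},
\qquad s=WK(I-\overline{G}K)^{-1}\overline{G},
\]
which is the matrix found in \cite{K1}.

Finally, the proof did not use \eqref{eq:comm} at $qt$ as a hypothesis.
Proposition~\ref{thm:param}, applied to $A'(x)$, yields it as a conclusion,
so the evolution preserves the commutation relation.
Nor did the proof use any property of $K$ beyond the invertibility of $K$ and $\kappa_1-K$.
Theorem~\ref{thm:main} therefore holds for every such constant matrix $K$.


\end{document}
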